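# Sharp bounds for PageRank estimation in undirected graphs at every accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Jensen determined the complexity of PageRank estimation in undirected graphs for constant relative error, up to logarithmic factors. We determine the query complexity up to **constant factors** and for **every relative error** $\varepsilon\le\varepsilon_0$. The result covers all four problems and all eight access models, in both the worst and the average case. Several of our algorithms are polynomially faster than previous ones.

## 1. Problem and result

### Setting

Graphs are simple and undirected, with $n$ vertices, no isolated vertex, and at most $m$ edges, where $n\le m\le n^2$. Put $d=m/n$. Fix $\alpha\in(0,1)$ and put $\beta=1-\alpha$. All constants may depend on $\alpha$.

A *walk* stops with probability $\alpha$ at each step and otherwise moves to a uniform neighbor. Let $\pi(s,t)$ be the probability that a walk from $s$ ends at $t$, and let $\pi(t)=\frac1n\sum_s\pi(s,t)$.

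The *pair*, *source* and *target* problems ask for an entry, a row and a column of $(\pi(s,t))$, respectively. Each entry must individually satisfy
$$|\hat\pi(s,t)-\pi(s,t)|\le\varepsilon\max\{\pi(s,t),\delta\}$$
with probability at least $0.9$. Unlisted estimates are zero. The *node* problem asks for $\pi(t)$ within relative error $\varepsilon$, with the same probability.

We use the access model of [BJ]. An algorithm knows the parameters and can make degree and neighbor queries on vertices it has seen. It may also have any of the following queries:

- **J** returns a uniform vertex.
- **S** returns the $i$-th neighbor in order of degree, with ties ordered by the input.
- **A** tests adjacency.

Cost is the expected number of queries. Average-case cost is averaged over the input vertex or pair, on the worst graph. Correctness is always required on every input.

### Previous work

The best general result I know is that of Bertram and Jensen [BJ], which follows the directed classification of [BJTWY]. It is the constant-$\varepsilon$ case of the table below, up to logarithmic factors. For variable accuracy, the main known upper bounds are as follows.

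- **Pair:** $O(\varepsilon^{-1}\sqrt{d(t)/\delta})$ [LBG]. Rebalancing this bidirectional method for additive error gives the familiar exponent $2/3$.
- **Source:** $O(1/(\varepsilon^2\delta))$ by Monte Carlo, and $\tilde O(\sqrt n/(\varepsilon\delta))$ [WWY].
- **Target:** $O(d(t)/(\varepsilon\delta))$ by backward push [LG]. With S, the average cost is $\tilde O(\min\{1/(\varepsilon^2\delta),\sqrt d/(\varepsilon\delta)\})$ [RBS].
- **Node:** $O(\min\{d(t),\sqrt m\}/\varepsilon^2)$ [W], and $O(\sqrt n/\varepsilon^2)$ with J, S and A [BJ]. With J, the method of [WWWY] gives $\tilde O(n^{1/2}m^{1/4}/\varepsilon)$.

I know of no later work giving the full dependence on accuracy. References other than [BJ] are from memory, and no proof below depends on them.

### Main theorem

Define
$$a=\frac1{\varepsilon\delta},\qquad b=\frac1{\varepsilon^2\delta},\qquad w(\nu)=\min\Big\{b,\ a+\frac{a^2}{\nu}\Big\},\qquad w=w(n),$$
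$$Q=\min\Big\{\frac{\sqrt n}{\varepsilon^2},\Big(\frac n{\varepsilon^2}\Big)^{2/3}\Big\},\qquad Q'=\min\Big\{\frac d{\varepsilon^2},\frac{\sqrt m}\varepsilon\Big\}.$$

**Theorem.** There are constants $\varepsilon_0,n_0>0$ such that, for all $n\ge n_0$, $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le1$, the query complexity is $\Theta(\min\{m,E\})$, where $E$ is given below.

| Row | Problem | Case | Extra queries | $E$ |
|---|---|---|---|---|
| 1 | pair | worst | any | $\min\{b,\sqrt{nb},(na)^{2/3}\}$ |
| 2 | pair | average | S and A | $\min\{\sqrt{dw},w^{2/3}\}$ |
| 3 | pair | average | not both S, A | $\min\{w,\sqrt{dw},w^{2/3}+d\}$ |
| 4 | source | both | any | $\min\{b,\sqrt n\,a\}$ |
| 5 | target | worst | no J, no S | $na$ |
| 6 | target | worst | J or S | $n\min\{\sqrt b,a^{2/3}\}$ |
| 7 | target | average | no J, no S | $d+\min\{da,a^2\}$ |
| 8 | target | average | J, no S | $d+\min\{da,a^2,\sqrt{mw},(nw)^{2/3}\}$ |
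| 9 | target | average | S | $\min\{b,\sqrt d\,a,a^{4/3}\}$ |
| 10 | node | worst | no J, no S | $\sqrt m/\varepsilon^2$ |
| 11 | node | worst | S, no J | $\min\{\sqrt m/\varepsilon^2,n^{1/2}m^{1/4}/\varepsilon\}$ |
| 12 | node | worst | J, not both S, A | $\min\{n,\sqrt m/\varepsilon\}+Q$ |
| 13 | node | worst | J, S and A | $Q$ |
| 14 | node | average | no J, no S | $d/\varepsilon^2$ |
| 15 | node | average | S, no J | $Q'$ |
| 16 | node | average | J, not both S, A | $d+\min\{Q,Q'\}$ |
| 17 | node | average | J, S and A | $\min\{Q,Q'\}$ |

When $E\le m$, the same bounds hold for running time, with unit-cost arithmetic, sampling and dictionaries. When $E>m$, we read the relevant component. This is query-optimal, but power iteration still takes a logarithmic factor more time.

### What is new

1. **The logarithmic gaps in query complexity disappear.** In rows 6 and 9 this improves [BJ] even for constant $\varepsilon$. Their algorithms using S lose logarithms in the variance analysis.
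2. **The dependence on $\varepsilon$ is optimal in every row.** Rows 5 and 7 follow from [BJ] by rescaling $\delta$. The other rows need new lower bounds.
3. **Several upper bounds improve polynomially.** For $\varepsilon\delta\ge1/n$, the average pair bound $\sqrt{d/\delta}/\varepsilon$ drops to $\sqrt{d/(\varepsilon\delta)}$. For $m=n^2$, $\delta=1$ and $\varepsilon=n^{-1/2}$, row 9 improves the bounds listed above from $\tilde O(n)$ to $\Theta(n^{2/3})$, and rows 12–13 improve them from $\tilde O(n^{3/2})$ to $\Theta(n^{4/3})$.

## 2. Three algorithmic tools

Let $P$ be the transition matrix and $\Pi=\alpha\sum_{k\ge0}(\beta P)^k=(\pi(s,t))$. We use reversibility, $d(s)\pi(s,t)=d(t)\pi(t,s)$, and the identity
$$\Pi e_v=\alpha e_v+\Pi(\beta Pe_v).\tag{1}$$

Put $F(t)=n\pi(t)$ and $\Phi(t)=1+\sum_{u\sim t}1/d(u)$. Reversibility gives
$$\mu(t):=\frac{F(t)}{d(t)}=\mathbb E\Big[\frac1{d(\text{endpoint of a walk from }t)}\Big].\tag{2}$$
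This and a count of walks of length at most one give $\alpha\beta\Phi(t)\le F(t)\le d(t)$. The averages of $F(t)$, $\Phi(t)$ and $d(t)$ over $t$ are $1$, $2$ and at most $2d$.

Note that $a\le w\le b\le a^2$. By Chebyshev's inequality, an unbiased estimator of $\pi(s,t)$ is accurate enough if its variance is at most a small constant times
$$\max\{\pi(s,t)/b,\ 1/a^2\}.\tag{3}$$
Throughout, $C$ denotes a sufficiently large constant.

### Backward sampling without logarithms

A *tree from $v$* starts with one particle at $v$. Each particle draws an independent uniform $U\in(0,1]$ and has one child at every neighbor $u$ with $\beta/d(u)\ge U$. With S, the children form a prefix of the sorted list, so the cost is proportional to the size of the tree.

The shared threshold $U$ is the idea of [RBS]. The new point is the following second-moment bound, which has no dependence on the depth.

**Lemma 1.** Let $Z_s$ count the particles at $s$ in a tree from $v$. Then
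$$\mathbb E[\alpha Z_s]=\pi(s,v),\qquad \mathbb E[(\alpha Z_s)^2]\le \frac4\alpha\pi(s,v).$$
In particular, the expected size of the tree is $F(v)/\alpha$.

*Proof.* A particle at $x$ has a child at $u$ with probability $\beta P(u,x)$. Summing over generations gives $\mathbb EZ_s=g(s,v)$, where $g=\Pi/\alpha$.

Now count ordered pairs of particles at $s$. Pairs in which one is an ancestor of the other, including equal pairs, contribute at most $2g(s,v)g(s,s)\le2\pi(s,v)/\alpha^2$ in expectation.

Classify the other pairs by the location $x$ of their last common ancestor. They contribute at most
$$\sum_{u,u'}g(s,u)g(s,u')\sum_x\beta\min\{P(u,x),P(u',x)\}\,g(x,v).$$
Since $\beta Pg\le g$ entrywise, the inner sum is at most $\min\{g(u,v),g(u',v)\}$. Writing $H_\lambda=\{u:\pi(u,v)>\lambda\}$, the whole expression is therefore at most
$$\alpha^{-3}\int_0^\infty\pi(s,H_\lambda)^2\,d\lambda .$$

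A walk that ends in $H_\lambda$ visits it. From its first visit, a walk ends at $v$ with probability greater than $\lambda$. Hence $\pi(s,H_\lambda)\le\min\{1,\pi(s,v)/\lambda\}$, and the integral is at most $2\pi(s,v)$. Adding the two contributions proves the lemma. ∎

### Deterministic push

The next lemma is the modified backward push of [BJ].

**Lemma 2.** For $0<\rho\le1$, one can construct a representation
$$\pi(\cdot,t)=p+\Pi r,\qquad p\ge0,\qquad r=r_0+r_1,\qquad 0\le r_0,r_1\le\rho .$$
Here $p$ and $r_0$ are explicit. The vector $r_1$ equals $\beta/d(u)$ on neighbors $u$ of $t$ with $d(u)>1/\rho$, and is zero elsewhere. The cost is
$$O(\min\{d(t)/\rho,\ \Phi(t)/\rho^2\}),$$
plus $O(d(t))$ if S is unavailable. Any value $r(u)$ can be found in constant time using A, or after a scan of the neighbors of $t$.

*Proof.* By (1), we may start with $p=\alpha e_t$ and $r_0=\beta Pe_t-r_1$. The support of $r_0$ consists of the $h\le\min\{d(t),\Phi(t)/\rho\}$ neighbors of degree at most $1/\rho$. They are found using S or a scan.

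While some $z=r_0(v)$ exceeds $\rho$, set $r_0(v)=0$, add $\alpha z$ to $p(v)$, and add $z\beta Pe_v$ to $r_0$. This preserves the representation by (1). It costs $O(d(v))$ and decreases $\sum_ud(u)r_0(u)$ by at least $\alpha\rho d(v)$. That potential starts at most $h$, so the total cost is $O(1+h/\rho)$. ∎

### Adaptive sampling

We use a pilot sample, in the spirit of [DKLR].

**Lemma 3.** Suppose $\pi(\cdot,t)=p+\Pi r$, where $p\ge0$ and $0\le r\le2\rho$, and both vectors can be evaluated in constant time. Then $\pi(s,t)$ can be estimated with success probability $0.99$ at expected cost
$$O\big(1+\rho\min\{b,\ a+a^2\pi(s,t),\ a+a^2\rho\}\big).$$
For fixed $\rho$, the average of this bound over all $(s,t)$ is $O(1+\rho w)$.

*Proof.* The value of $r$ at the endpoint of a walk from $s$ has mean $z=(\Pi r)(s)\le\min\{\pi(s,t),2\rho\}$ and variance at most $2\rho z$.

Let $\tilde z$ be the mean of $\lceil C\rho a\rceil$ such samples. Output $p(s)$ plus the mean of $\lceil C\rho\min\{b,a+a^2\tilde z\}\rceil$ fresh samples.

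With probability at least $1-8/C$, we have $a+a^2\tilde z\ge a^2z/2$. This is automatic for $z\le1/a$ and follows from Chebyshev otherwise. Given such a pilot sample, the output is unbiased and has variance at most $(4/C)\max\{z/b,1/a^2\}$, which suffices by (3).

The cost bounds follow from concavity, since $\mathbb E\tilde z=z$ and the average of $\pi(s,t)$ is $1/n$. ∎

## 3. Upper bounds

Reading the relevant component solves every problem with $O(m)$ queries. It remains to achieve $O(E)$.

### Pair: rows 1–3

Lemma 3 with $p=0$, $r=e_t$ and $\rho=1$ costs $O(b)$ in the worst case and $O(w)$ on average.

If $b\le n$, then $b$ is the smallest term in row 1. Otherwise, Lemmas 2 and 3 together cost
$$O(n/\rho+\rho\min\{b,a+a^2\rho\}).$$
Take $\rho=\sqrt{n/b}$ or $\rho=(n/a^2)^{1/3}$.

On average the two lemmas cost $O(\min\{d/\rho,\rho^{-2}\}+\rho w)$, plus $O(d)$ unless both S and A are available. Take $\rho=w^{-1/3}$ or, if $w\ge d$, take $\rho=\sqrt{d/w}$. If $w<d$, the term $\sqrt{dw}$ is redundant.

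### Source: row 4

We combine forward push [ACL] with sampling. Maintain row vectors with $\pi(s,\cdot)=p+r\Pi$, starting from $p=0$ and $r=e_s^\top$. While some $r(v)>d(v)/T$, move an $\alpha$ fraction of $r(v)$ to $p(v)$ and distribute the rest equally among the neighbors of $v$.

A push costs $O(d(v))$ and decreases $\|r\|_1$ by at least $\alpha d(v)/T$. The total cost is thus $O(T)$. Afterwards, reversibility gives $(r\Pi)(t)\le d(t)/T$.

Estimate $r\Pi$ using $T$ walks started from $r/\|r\|_1$. The variance at $t$ is at most $\min\{\pi(s,t),n/T\}/T$. By (3), $T=\lceil C\min\{b,\sqrt n\,a\}\rceil$ suffices.

### Target: rows 5–9

**Without extra queries.** Use Lemma 2 with $\rho=1/(2a)$ and output $p$. This gives rows 5 and 7.

**With J.** Run Lemma 2 and scan the neighbors of $t$. Make $5n$ jumps, so that any fixed source is found with probability at least $0.99$. Apply Lemma 3 to every distinct source found.

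The worst-case cost is $O(n/\rho+n\rho\min\{b,a+a^2\rho\})$. Taking $\rho=b^{-1/2}$ or $a^{-2/3}$ gives row 6.

The average cost is $O(n+\min\{d/\rho,\rho^{-2}\}+n\rho w)$. Optimizing $\rho$ gives
$$O(n+\min\{\sqrt{mw},(nw)^{2/3}\}).$$
If $\sqrt{mw}<n$, then $da\le\sqrt{mw}$. If $(nw)^{2/3}<n$, then $a^2\le(nw)^{2/3}$. So the algorithm of row 7 covers the cases in which the additive $n$ matters. This proves row 8.

**With S.** Run Lemma 2. For independent uniform $U,U'\in[0,1)$, grow
$$N_v=\lfloor Wr_0(v)+U\rfloor+\lfloor Wr_1(v)+U'\rfloor$$
independent trees from each $v$. The nonzero second terms are found by continuing along the sorted list of $t$ until the first zero. Estimate $\pi(s,t)$ by $p(s)$ plus $\alpha/W$ times the number of particles at $s$.

We have $\mathbb EN_v=Wr(v)$, so the estimate is unbiased. Also $\operatorname{Var}N_v\le Wr(v)$, and Jensen's inequality gives
$$\operatorname{Var}\sum_v\pi(s,v)N_v\le\sum_v\pi(s,v)\operatorname{Var}N_v\le W(\Pi r)(s).$$
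By Lemma 1 and the law of total variance, the estimate has variance
$$O((\Pi r)(s)/W)=O(\min\{\pi(s,t),\rho\}/W).$$
Hence $W=C\min\{b,\rho a^2\}$ suffices.

The trees cost $O(W\|\Pi r\|_1)=O(W\min\{F(t),n\rho\})$ in expectation. The worst-case total is $O(n/\rho+n\rho W)$, which gives row 6 with the same choices of $\rho$ as before. The average total is
$$O(\min\{d/\rho,\rho^{-2}\}+\min\{b,\rho a^2\}).$$
Taking $\rho=1$, $\min\{1,\sqrt d/a\}$ or $a^{-2/3}$ gives row 9.

### Node: rows 10–17

We estimate $F=F(t)$. Put $D_t=\min\{d(t),m/d(t)\}\le\sqrt m$. Cauchy–Schwarz gives $\Phi(t)\ge1+d(t)^2/(2m)$, so $d(t)/F=O(D_t)$.

We repeatedly use the fact that a sample in $[0,H]$ with mean $O(F)$ has variance $O(HF)$. Thus $O(1+H/(\varepsilon^2F))$ samples estimate its mean within $\varepsilon F/2$, with probability $0.99$.

**(i) Without extra queries** [W]. Sampling (2) costs $O(D_t/\varepsilon^2)$. This gives rows 10 and 14.

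**(ii) With S.** We achieve cost $O(T)$ for $T=\lceil C\sqrt{nD_t}/\varepsilon\rceil$. We may assume $T\ge n$, since otherwise (i) is at least as good.

First use (i) to find $\tilde F\in[F/2,2F]$ with probability $0.99$, and condition on this event. Grow $W=\lceil T/\tilde F\rceil$ trees from $t$, at expected cost $O(T)$. Abort if the cost exceeds 100 times this bound, which adds at most $0.01$ to the failure probability.

Let $B$ be the set of vertices in the trees. Lemma 1 and Chebyshev give $\Pr[s\notin B]=O(1/(W\pi(s,t)))$. Therefore
$$\mathbb E\sum_{s\notin B}\pi(s,t)=O(nF/T).$$
We estimate the contributions from outside and inside $B$ separately.

- Take $T$ walks from $t$, scoring $d(t)\mathbf 1[u\notin B]/d(u)$ at the endpoint $u$. Their mean estimates $\sum_{s\notin B}\pi(s,t)$ with mean squared error $O(nd(t)F/T^2)$.
- Run Lemma 2 with $\rho=d(t)/T$ and scan the neighbors of $t$. Take $T$ walks from uniform vertices of $B$, scoring $|B|r(u)$. Their mean plus $\sum_{s\in B}p(s)$ estimates $\sum_{s\in B}\pi(s,t)$ with variance $O(nd(t)F/T^2)$.

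The relative mean squared error is $O(nD_t/T^2)=O(\varepsilon^2/C^2)$. Together with (i), and concavity for the average, this gives rows 11 and 15.

**(iii) With J.** Assume either that S and A are available or that the neighbors of $t$ have been scanned.

We first recall the $O(\sqrt n/\varepsilon^2)$ estimator of [BJ]. By (1), $F=\alpha+\beta\sum_{u\sim t}\mu(u)$. Let $B$ be the set of neighbors of degree at most $\sqrt n$, located by binary search or by the scan. Then $|B|\le\sqrt n\,\Phi(t)=O(\sqrt nF)$.

For the sum over $B$, walk from a uniform member of $B$ and score $|B|/d(u)$ at the endpoint $u$. For the remaining sum, walk from a uniform vertex and score $n/d(u)$ if $u$ is a neighbor of $t$ outside $B$. Both scores are $O(\sqrt nF)$, which proves the bound.

Alternatively, run Lemma 2 and estimate $F-\|p\|_1$ by scoring $nr(u)$ on walks from uniform vertices. This needs $O(1+n\rho/(\varepsilon^2F_0))$ walks for any known lower bound $F_0\le F$. We use two settings.

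- With $F_0=\alpha$ and $\rho=\varepsilon\sqrt{d/n}$, the average cost is $O(\sqrt m/\varepsilon)$.
- Suppose $T=(n/\varepsilon^2)^{2/3}$ is less than $\sqrt n/\varepsilon^2$. Then $T>n$, so we can afford to compute $\Phi(t)\le n$. Take $F_0=\alpha\beta\Phi(t)$ and $\rho=\sqrt{\Phi(t)/T}$. Both the push and the walks cost $O(T)$, for every target.

With (i), this proves rows 13 and 17. Adding the scan proves row 16.

For row 12, scan if $d(t)\le\sqrt m/\varepsilon$. Otherwise (i) costs $O(m/(d(t)\varepsilon^2))=O(\sqrt m/\varepsilon)$, and in this case $\sqrt m/\varepsilon<n$.

## 4. A general lower-bound lemma

The lower bounds of [BJ] hide one edge swap. To capture the dependence on $\varepsilon$, we hide many changes among random background changes. PageRank is not monotone under such changes, so the lemma allows each change to cause a loss as well as a gain.

Let $\xi$ be a finite vector of i.i.d. symbols from a finite alphabet. A random *task*, independent of $\xi$, specifies:

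- a function $f(\xi)\ge0$;
- a set $I$ of $R$ coordinates;
- a symbol $\sigma$ of probability $\theta\in[0,1/4]$.

The numbers $R$ and $\theta$ are fixed. Put $I_0=\{e\in I:\xi_e\ne\sigma\}$. For $B\subseteq I_0$, let $\xi^B$ be the result of overwriting the coordinates in $B$ with $\sigma$.

**Lemma 4.** Suppose that a number $\Gamma>0$ and quantities $\lambda_e\ge0$, depending on the task and on $\xi$, satisfy
$$f(\xi^B)-f(\xi)\ge\frac{\Gamma|B|}R-\sum_{e\in B}\lambda_e\quad\text{for all }B\subseteq I_0,\qquad \mathbb E\sum_{e\in I_0}\lambda_e\le\frac\Gamma{1000}.\tag{4}$$
Let $\varepsilon\le1/2$ and $\delta\ge0$. For a large absolute constant $C_0$, suppose
$$C_0\max\{1/R,\ \varepsilon(\delta+\mathbb Ef)/\Gamma\}\le q\le1/4 .$$
Consider an algorithm that, for every task and every $\xi$, estimates $f$ within $\varepsilon\max\{f,\delta\}$ with probability $0.9$. The expected number of coordinates of $I$ that it reads is
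$$\Omega(\min\{R,(\theta+q)/q^2\}).$$

*Proof.* Suppose the expectation is at most $\eta$ times this minimum, for a small constant $\eta$. Mark each coordinate of $I$ independently with probability $q$. Form $\xi''$ by overwriting all marked coordinates with $\sigma$. Form $\xi'$ by overwriting only the marked coordinates that were not read in the run on $\xi$. With the same coins, the algorithm gives the same output on $\xi$ and $\xi'$.

Let $\mathcal L_0$ be the law of one symbol, and let $\mathcal L_1$ be its law after being overwritten with probability $q$. Put $\theta_1=\theta+q(1-\theta)$. Bounding relative entropy by $\chi^2$ divergence gives
$$\mathrm{KL}(\mathcal L_0\|\mathcal L_1)\le\frac{(\theta_1-\theta)^2}{\theta_1(1-\theta_1)}\le\frac{3q^2}{\theta+q}.$$

Fix the task and the coins. Reveal the coordinates in the order the algorithm reads them, followed by the rest. The laws of $\xi'$ and $\xi''$ differ only at the coordinates of $I$ that are read, where they are $\mathcal L_0$ and $\mathcal L_1$, respectively. By the chain rule, their relative entropy, jointly with the task and coins, is at most $3\eta$. By Pinsker's inequality, their total variation distance is at most $0.05$.

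The vector $\xi''$ is independent of the coins, so the algorithm succeeds on it with probability at least $0.9$. Hence, with probability at least $0.75$, one output is correct for both $\xi$ and $\xi'$. This implies
$$f(\xi')-f(\xi)\le4\varepsilon(f(\xi)+\delta).\tag{5}$$

On the other hand, write $\xi'=\xi^B$. By the Markov and Chebyshev inequalities, the following hold together with probability at least $0.95$:

- $|I_0|\ge2R/3$, and at most $R/6$ coordinates of $I$ are read;
- $|B|\ge qR/4$;
- $\sum_{e\in B}\lambda_e\le q\Gamma/8$;
- $f(\xi)\le100\,\mathbb Ef$.

For the second item, $|B|$ is conditionally binomial with mean at least $qR/2\ge C_0/2$. For the third, the expectation is at most $q\Gamma/1000$.

Now (4) gives $f(\xi')-f(\xi)\ge q\Gamma/8$. For large $C_0$, this contradicts (5). ∎

### Conventions for the constructions

Every entry of the table changes by only a constant factor when $n,d,\varepsilon,\delta$ do. This allows three simplifications.

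First, it suffices to build graphs with $O(n)$ vertices and $O(m)$ edges, padded with a disjoint path. For average-case bounds we need $\Omega(n)$ hard vertices or $\Omega(n^2)$ hard pairs. Disjoint copies use the same $\xi$, and the task picks a uniform copy.

Second, we may take $n,d,1/\varepsilon,1/\delta$ to be powers of $2^{24}$, and round $w$ down to such a power. The size parameters below are then powers of two, which ensures divisibility.

Third, we may choose parameters for $\varepsilon\le1$ and prove hardness for accuracy $\varepsilon/C$. This *accuracy slack* determines $\varepsilon_0$.

## 5. Lower bounds from random lifts

We use the classical cyclic lift, or voltage graph, construction. Let $K$ be a large constant, and let $M\ge2$.

For every *sheet* $i\in\mathbb Z_M$, take layers $V_1^i,V_2^i,V_3^i,V_4^i$ of sizes $Ky,x,y,Kx$. Join $V_1^i$ completely to $V_2^i$, and $V_3^i$ completely to $V_4^i$.

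Each *switch* $e=(u,v)\in[x]\times[y]$ has a symbol $\xi_e\in\mathbb Z_M$. For every $i$, it joins vertex $u$ of $V_2^i$ to vertex $v$ of $V_3^{i+\xi_e}$. The symbols are independent, and each nonzero symbol has probability $\theta\le1/(4M)$.

The graph is simple and has $O(M(x+y))$ vertices and $O(Mxy)$ edges. Each adjacency slot is either fixed or belongs to one switch. The degree of the neighbor in a slot does not depend on $\xi$, so the sorted order of the slots can be fixed. Thus **every query, including J, S and A, can be answered by reading at most one symbol.**

Let $X$ count a walk's traversals of switch edges. Each step uses a switch with conditional probability at most $1/K$, so
$$\mathbb EX\le\frac1{\alpha K},\qquad \mathbb E[X(X-1)]\le\frac2{\alpha^2K^2}.\tag{6}$$
Coupling with the walk in the graph with $\xi=0$, and averaging over $\xi$, also gives
$$\Pr[\text{the walk leaves its initial sheet}]\le(M-1)\theta/\alpha.\tag{7}$$

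### Personalized PageRank

Choose a target layer, $V_3$ or $V_4$, and let $\ell$ be its size in one sheet. A task picks $s$ uniformly from $\bigcup_iV_2^i$ and $t$ uniformly from the target layers of the other sheets. If their sheets are $i$ and $j$, put $\sigma=j-i$ and $f=\pi(s,t)$.

| Problem | $I$ | $R$ | Walks created by setting $\xi_{(u,v)}=\sigma$ |
|---|---|---|---|
| pair | all switches | $xy$ | $s\to V_1^i\to u\to v\leadsto t$ |
| source (layer $V_3$) | switches at $t$ | $x$ | $s\to V_1^i\to u\to t$ |
| target | switches at $s$ | $y$ | $s\to v\leadsto t$ |

Here $v\leadsto t$ is one step if $t\in V_4^j$, and two steps through $V_4^j$ if $t\in V_3^j$.

For the target problem without S, we also use a *split variant*. Split each vertex of $V_2^0$ into $y/g$ vertices, each keeping $g$ of its switches. Replace $V_1^0$ by $Kg$ vertices joined to all the split vertices. Choose $s$ uniformly among the split vertices, so that $R=g$. Bounds (6) and (7) still hold, and every query other than S still reads at most one symbol.

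**Lemma 5.** If $R$ exceeds a sufficiently large constant and $R\ell\le w(M\ell)$, then these instances require $\Omega(xy)$ expected queries.

*Proof.* For each overwritten switch, the listed walks have total probability at least $\Gamma/R$, where
$$\Gamma=\frac{\alpha\beta^5}{8K\ell}.$$
Different switches create disjoint sets of walks.

For $e\in I_0$, let $\lambda_e$ be the probability that a walk from $s$ uses switch $e$ and ends at $t$. Walks avoiding all overwritten switches keep their probabilities. This proves the first part of (4).

A walk from $s$ to $t$ with $X=1$ uses a switch with symbol $\sigma$. So every walk counted by some $\lambda_e$ has $X\ge2$, and it is counted at most $X\le X(X-1)$ times. Averaging over $t$ and using (6),
$$\mathbb E\sum_{e\in I_0}\lambda_e\le\frac2{\alpha^2K^2\ell}\le\frac\Gamma{1000}$$
for large $K$.

Take $\theta=\min\{\delta\ell,1/(4M)\}$. By (7), $\mathbb Ef\le\theta/(\alpha\ell)\le\delta/\alpha$. We apply Lemma 4 with $q=C\max\{1/R,\ell/a\}$. We have $q\le1/4$ because $R$ is large and $R\le a/\ell+(a/\ell)^2$.

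If $R\ell\le2a$, then $1/q=\Omega(R)$. Otherwise $R\ell\le2\min\{b,a^2/(M\ell)\}$, and $\delta a^2=b$ gives
$$\theta/q^2=\Omega\big(\min\{b/\ell,\ a^2/(M\ell^2)\}\big)=\Omega(R).$$
In both cases the algorithm reads $\Omega(R)$ coordinates of $I$ in expectation.

Finally, a source algorithm is not given $t$, and a target algorithm is not given $s$. In all three problems, conditional on the algorithm's run, each switch lies in $I$ with probability $R/(xy)$. The expected total number of reads is therefore $\Omega(xy)$. ∎

It suffices to check $R\ell=O(w(M\ell))$. Indeed, multiplying $x,y,g$ by a constant makes $R$ large. Accuracy slack absorbs all constants, since dividing $\varepsilon$ by $C$ multiplies $w(\cdot)$ by at least $C$.

In the following table, $T=\min\{m,E\}$ for the row in question, and the unspecified one of $x,y$ is defined by $xy=T$.

| Row | Parameters | Target layer | Inequalities that give the hypothesis |
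|---|---|---|---|
| 1 | $x=\min\{T,n\}$, $M=2$ | $V_3$ | $Ty\le b$, $Ty^2\le a^2$ |
| 2 | $y=\min\{d,\sqrt T\}$, $M=2n/x$ | $V_4$ | $Tx=\max\{T^2/d,T^{3/2}\}\le w$ |
| 4 | $x=\min\{T,n\}$, $M=2$, $n/x$ copies | $V_3$ | $T\le b$, $Ty\le a^2$ |
| 6 | $x=n$, $M=2$ | $V_3$ | $y^2\le b$, $y^3\le a^2$ |
| 9 | $y=\min\{d,\sqrt T\}$, $M=2$, $n/x$ copies | $V_4$ | $T\le b$, $Tx\le a^2$ |

The inequalities follow from the definition of $T$ and from $b\le a^2$. In each case $1\le y\le x\le n$ and $y\le d$, so the size bounds hold. Row 2 has $\Omega(n^2)$ task pairs, and rows 4 and 9 have $\Omega(n)$ input vertices. This proves these five rows.

For row 8 with $a>n$, put $T=\min\{m,\sqrt{mw},(nw)^{2/3}\}\ge n$. Use the split variant with target layer $V_3$ and
$$x=\min\{d,\sqrt T\},\qquad y=T/x,\qquad g=T/n,\qquad M=2n/y .$$
It has $O(n)$ vertices, $O(m)$ edges and $\Omega(n)$ targets. Moreover,
$$R\ell=gy=\max\{T^2/m,\ T^{3/2}/n\}\le w.$$
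Lemma 5 gives $\Omega(T)$, which proves this case because $T\ge d$.

### The remaining personalized bounds

We use four query lower bounds from [BJ, Theorems 4.1.4, 4.3.2, 4.3.5 and 4.3.6]. For a small constant relative error $c$ and threshold $1/z$, they are:

- average pair, with J and one of S, A: $\Omega(\min\{d,z\})$;
- worst-case target, with A: $\Omega(\min\{m,nz\})$;
- average target, with A: $\Omega(\min\{m,dz,z^2+d\})$;
- average target, with J and A: $\Omega(\min\{m,dz,z^2+d,\sqrt{mz},(nz)^{2/3}+d\})$.

For $\varepsilon\le c$, our guarantee implies theirs with $z=ca$. This proves rows 5 and 7. It also proves row 8 for $a\le n$, where $w\le2a$. Since $\min\{d,w\}\le2\min\{d,a\}$, the first bound together with row 2 proves row 3.

### The node problem with all queries

Take $x\ge y\ge Kg$ and $2\le M\le y/g$. Modify the unsplit lift as follows. Partition $V_2^0$ into groups of size $g$, and join each group completely to its own set of $Ky$ vertices. These $Kxy/g$ vertices replace $V_1^0$ and have degree $g$. All other degrees are unchanged and are at least $y$. Every query still reads at most one symbol.

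A task picks a uniform $t\in\bigcup_{j\ne0}V_4^j$. Let $\sigma$ be the sheet of $t$, let $I$ consist of all switches, and let $f=\mu(t)$. By (2), $f$ is the expected reward of a walk from $t$, where ending at $u$ earns $1/d(u)$.

Overwriting $(u,v)$ creates the walks $t\to v\to u\to V_1^0$. They contribute at least $\Gamma/(xy)$, where $\Gamma=\alpha\beta^3/(4Kg)$.

Let $\lambda_e$ be the contribution of the walks using $e$. A walk that uses a switch of $I_0$ and ends in $V_1^0$ has $X\ge2$. Hence (6) gives, for large $K$,
$$\sum_{e\in I_0}\lambda_e\le\frac{\mathbb EX}y+\frac{\mathbb E[X(X-1)]}g\le\frac\Gamma{1000}.$$

Set $\theta=g/(4y)$. There are $(M-1)Kx$ targets, each of degree $y$. Reversibility and (7) give
$$\mathbb Ef\le\frac1y+\frac{(Kxy/g)(M-1)\theta/\alpha}{(M-1)Kx\cdot y}=O(1/y).$$
Apply Lemma 4 with $\delta=0$ and $q=C\max\{1/(xy),\varepsilon g/y\}$. Once $y/g$ exceeds a large constant, it yields
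$$\Omega\big(\min\{xy,\ y/(g\varepsilon^2)\}\big).\tag{8}$$

Let $T=\min\{m,E\}$, $N=\max\{T,n\}$ and $g=N/n$. For row 13 take $x=y=\sqrt N$. For row 17 take $y=\min\{d,\sqrt N\}$ and $x=N/y$. In both cases $g\le y\le x\le n$. Checking $T\le n$ and $T>n$ separately gives
$$\frac{y}{g\varepsilon^2}=\frac{yn}{N\varepsilon^2}\ge T.$$

Multiply $x$ and $y$ by a large constant. Then take $M=2$ for row 13 and $M=y/g$ for row 17. The graphs have $O(n)$ vertices and $O(m)$ edges, and the second has $\Omega(n)$ targets. Thus (8) proves rows 13 and 17.

## 6. Node lower bounds when a query is missing

Start with the disjoint union of a *host* graph, of minimum degree at least $y$, and an auxiliary graph. There are $k$ *blocks*, each containing $Y\ge y$ *positions*.

A position consists of a host star $uv_1,\dots,uv_h$ and an auxiliary star $u'v'_1,\dots,u'v'_h$. The host stars are edge-disjoint. At least half the neighbors of $u'$ are leaves that belong to no star. *Splicing* the position replaces its edges by the edges $u'v_i$ and $uv'_i$, in the same adjacency slots.

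Each block $e$ has an independent, uniformly chosen *secret* position. This position is spliced exactly when the bit $\xi_e$ equals $1$. We use three designs, all of which give simple graphs.

**Design I: no J.** Let $h\le y\le z$ and $kYh=yz$. Take $z/y$ disjoint copies of $K_{y,y}$ and partition their edges into $kY$ host stars. Join all their $2z$ vertices to $y$ further host vertices. The target is uniform among the $2z$ vertices, each of which has degree $2y$.

All positions of a block share one auxiliary star, which lies in its own component.

- Without S, give $u'$ another $h$ leaves. The graph has $O(z)$ vertices.
- With S, give $u'$ another $2y-h$ leaves, and join all the $v'_i$ to $2y-1$ common new vertices. Every star vertex now has degree $2y$. The graph has $O(z+ky)$ vertices.

Both versions have $O(yz)$ edges, because $kh\le z$.

**Design II: J and A.** Let $Y=y$ and $h=1$. The host is $K_{2y,ky}$, with $t$ on the side of size $2y$. The host stars are the $ky$ edges at $t$, with $v_1=t$. Each position has its own auxiliary three-vertex path, centered at $u'$.

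**Design III: J and S.** Use the host and host stars of Design II. Take auxiliary vertices $u'_1,\dots,u'_k$ and $v'_1,\dots,v'_y$. Join each $u'_e$ to every $v'_i$ and to $y$ private leaves. Join all the $v'_i$ to $ky-k$ common new vertices. Position $i$ of block $e$ uses the auxiliary edge $u'_ev'_i$. Corresponding host and auxiliary vertices have equal degrees.

Designs II and III have $O(ky)$ vertices and $O(ky^2)$ edges. Whenever S is allowed, splicing preserves the degree of the neighbor in every slot, so the sorted order of slots is fixed.

**Lemma 6.** Suppose that $k$ and $y$ exceed large constants and that $k\varepsilon^2Y^2\le y^2$. If $\Pr[\xi_e=1]=1/4$, the node problem requires $\Omega(kY)$ expected queries. On the unspliced graph, it requires $\Omega(Y)$.

*Proof.* A query *probes* a position if it inspects a slot or vertex pair that splicing that position would change. A block becomes *exposed* when its secret is probed. A simulator that knows the secrets needs to read $\xi_e$ only when block $e$ becomes exposed.

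Each allowed query probes at most one position among the unexposed blocks. In Designs II and III this is immediate from the construction. In Design I it holds because, without J, an auxiliary vertex can be seen only once its block is exposed.

Given the history, the secret of an unexposed block is uniform among its unprobed positions. Each of the first $Y/2$ probes into a block therefore exposes it with conditional probability at most $2/Y$. The number of blocks receiving more probes is at most $2/Y$ times the number of queries. Hence
$$\mathbb E[\text{exposed blocks}]\le\frac4Y\,\mathbb E[\text{queries}].\tag{9}$$

The same reasoning applies to a walk from $t$. If it has $L$ steps and exposes $Z$ blocks, then $Z\le L$ and
$$\Pr[Z\ge j\mid L]\le(2L/Y)^j.$$
This is trivial for $L>Y/2$ and is a union bound otherwise. Since $L$ has bounded moments, $\mathbb EZ=O(1/Y)$ and $\mathbb E[Z\mathbf 1_{Z\ge2}]=O(1/Y^2)$.

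Apply Lemma 4 with $f=\mu(t)$, $I=[k]$, $\sigma=1$ and $\delta=0$. The task consists of $t$ and the secrets.

Splicing a secret creates walks that end at a leaf of $u'$. In Design I they go from $t$ to one of the $y$ further host vertices, then to some $v_i$, then to $u'$, and then to a leaf. Their probability is at least
$$\alpha\beta^4\cdot\frac12\cdot\frac h{2z}\cdot\frac1{2y}\cdot\frac12=\frac{\alpha\beta^4}{16kY}.$$
In the other designs, the walks $t\to u'\to\text{leaf}$ have at least this probability. So we take $\Gamma=\alpha\beta^4/(16Y)$.

For $\xi_e=0$, let $\lambda_e$ be the contribution to (2) of the walks that expose $e$. The first part of (4) follows. A walk ending in the host earns at most $1/y$. A walk ending outside the host must expose a block whose bit is $1$. Therefore
$$\mathbb E\sum_{e\in I_0}\lambda_e\le\frac{\mathbb EZ}y+\mathbb E[Z\mathbf 1_{Z\ge2}]=O\Big(\frac1{yY}\Big),\qquad \mathbb Ef\le\frac1y+\mathbb EZ=O(1/y).$$

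For large $y$ this establishes (4). By hypothesis we may take $q=C/\sqrt k$. Lemma 4 gives $\Omega(k)$ exposed blocks when $\theta=1/4$, and $\Omega(1)$ when $\theta=0$. Now apply (9). ∎

To meet the largeness conditions below, multiply $k,h$ by a large constant $\Lambda$ and $y,Y,z$ by $\Lambda^2$. This preserves the structural constraints, and accuracy slack restores $k\varepsilon^2Y^2\le y^2$.

**Rows 10, 11, 14 and 15.** Let $T=\min\{m,E\}$. Use Design I, with $y=\sqrt m$ in the worst case and $y=d$ in the average case. Put
$$z=\min\{T,m/y\},\qquad h=yz/T,\qquad Y=T/k,$$
where $k=T/y$ without S, and $k=\min\{T,n\}/y$ with S.

Then $1\le h\le y\le z\le n$, $k\ge1$ and $Y\ge y$. The accuracy condition becomes $\varepsilon^2T\le y$ without S, and $\varepsilon^2T^2\le y\min\{T,n\}$ with S. Both hold by the definition of $T$.

The graph has $O(n)$ vertices and $O(m)$ edges. When $y=d$ it has $O(z)$ vertices, and we take $n/z$ copies. Lemma 6 gives $\Omega(T)$ in all four rows.

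**Row 12.** Use Design II or III with
$$T=\min\{n,\sqrt m/\varepsilon\},\qquad y=m/T,\qquad k=T^2/m.$$
Here $1\le k\le\varepsilon^{-2}$, $ky=T\le n$ and $ky^2=m$. Lemma 6 gives $\Omega(T)$. Combining this with row 13 proves the row.

**Row 16.** Use Design II or III with $y=d$ and constant $k$. The unspliced graph does not depend on which of the $2y$ possible targets is chosen. Take $n/d$ copies of it, allowing splices only in the copy containing the target. The last assertion of Lemma 6 gives cost $\Omega(d)$ for $\Omega(n)$ targets. Combining this with row 17 proves the row.

All seventeen rows now have matching upper and lower bounds, which proves the theorem. ∎
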